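\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Hd}{\mathbb H^d}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\piv}{piv}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\hit}{hit}

\title{\textsc{The uniqueness threshold of low-intensity and ideal Poisson--Voronoi percolation in hyperbolic spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove for every $d\ge3$ that the uniqueness threshold of Poisson--Voronoi percolation in $d$-dimensional hyperbolic space converges as the intensity tends to zero. The limit is the uniqueness threshold of the ideal Poisson--Voronoi tessellation (IPVT). We also show that the uniqueness transition of the IPVT is sharp. Below the threshold, black paths close to the ideal boundary have small diameter. Above it, black cells can be joined inside arbitrarily thin neighbourhoods of the boundary. One of our tools is an annealed BK-type inequality for Voronoi percolation with $p\le1/2$.\\[0.4cm]
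\textbf{Keywords:} BK inequality; hyperbolic geometry; ideal Poisson--Voronoi tessellation; percolation; sharp phase transition; uniqueness threshold\\
\textbf{MSC (2020):} 60D05, 60G55, 60K35
\end{abstract}

\section{Introduction and main result}

\paragraph{Poisson--Voronoi percolation in Euclidean spaces.}
Colour each cell of a Poisson--Voronoi tessellation black with probability $p$ and white otherwise, independently. The components of the black set are called clusters. In $\R^d$ the intensity can be scaled away and there is at most one unbounded cluster. The critical probability is $1/2$ in the plane \cite{BR}, and the phase transition is sharp in all dimensions \cite{DRT}.

\paragraph{Poisson--Voronoi percolation in hyperbolic spaces.}
In the hyperbolic space $\Hd$ the intensity $\lambda$ matters, and infinitely many unbounded clusters can coexist. Besides the critical probability $p_c(\lambda)$ there is therefore a second threshold $p_u(\lambda)$, for uniqueness of the unbounded cluster. In the plane, duality gives $p_u=1-p_c$ and $p_u(\lambda)\to1$ as $\lambda\downarrow0$ \cite{BS}, at a known rate \cite{HM}. For $d\ge3$ no such reduction is available. As $\lambda\to\infty$, both thresholds tend to the Euclidean critical probability \cite{BDRS}.

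The regime $\lambda\downarrow0$ came into focus when Greb\'ik and Recke \cite{GR} proved that $p_u(\lambda)\to0$ in higher rank symmetric spaces with property (T), and related this to the fixed price problem. The same happens on products of hyperbolic spaces \cite{DGKRW}. Irlbeck and M\"uller \cite{IM} showed that, in contrast, $\inf_\lambda p_u(\lambda)>0$ in $\Hd$. They also report the unpublished bound $p_u(\lambda)\le1/2$ for $d\geq3$, due to D'Achille and Curien. These bounds leave open whether $p_u(\lambda)$ has a limit, and what the limit is.

\paragraph{Ideal Poisson--Voronoi tessellations.}
As $\lambda\downarrow0$ the tessellation itself converges to the ideal Poisson--Voronoi tessellation ${\rm IPVT}(\Hd)$ \cite{IPVT}, whose cells are unbounded and have one ideal point each. See \cite{BCP,FMW} for applications. Local quantities pass to this limit. For instance, D'Achille and Th\"ale \cite{DT} compute all face volume densities of the IPVT in this way, and they name percolation in dimensions $d\ge3$ as a direction for further work.

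Uniqueness is not a local property, and convergence of the tessellations gives neither upper nor lower semicontinuity of $p_u$. The lack of a continuity result at $\lambda=0$ is pointed out in \cite[Remark 1.2]{GR}, and \cite[Question 32]{DGKRW} asks about a possible discontinuity in other spaces. We prove continuity for $\Hd$.

\paragraph{Formulation of the main result.}
For $\lambda>0$ let $p_u(\lambda)$ be the infimum of all $p$ for which Poisson--Voronoi percolation in $\Hd$ with intensity $\lambda$ has exactly one unbounded cluster with positive probability. Define $p_u(0)$ in the same way for ${\rm IPVT}(\Hd)$.

\begin{theorem}[\textsc{Low-intensity limit of the uniqueness threshold}]\label{thm:main}
For every $d\ge3$,
\[
\lim_{\lambda\downarrow0}p_u(\lambda)=p_u(0).
\]
\end{theorem}

The limit is positive by \cite{IM}, and our proof shows that it is at most $1/2$. We make no claim about the behaviour at $p=p_u(0)$.

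\begin{remark}
Both sides will be identified with a third threshold $p_*$, above which black paths of macroscopic Euclidean diameter occur arbitrarily close to the ideal boundary. The main difficulty is to rule out a phase with such paths and without uniqueness. This is done in Sections~\ref{sec:BK}--\ref{sec:glue}. Section~\ref{sec:stable} shows that the phase $p<p_*$ survives at small positive intensity.

Several known ideas enter. We apply the OSSS inequality \cite{OSSS} to Voronoi percolation as in \cite{DRT}, with a ghost field as in \cite{Hut}. Section~\ref{sec:glue} combines sprinkling \cite{GM} with the second moment method for percolation on trees \cite{Lyons}. Section~\ref{sec:stable} is an interpolation in the tradition of \cite{AG,DGRS}, and the final renormalization follows \cite{Gou}.
\end{remark}

\section{Applications to the IPVT}

The identity $p_u(0)=p_*$ describes both phases of percolation on the IPVT. Let $d\geq 3$. The first corollary concerns the entire non-uniqueness phase. For Bernoulli percolation on graphs in $\Hd$, the one-point property below was studied in \cite{Cza}.

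\begin{cor}[\textsc{Geometry below the threshold}]\label{cor:below}
Let $p<p_u(0)$ and use the conformal ball model. Almost surely, for every $\eps>0$ there is a compact set $Q\subset\Hd$ such that every black path avoiding $Q$ has Euclidean diameter less than $\eps$. In particular, every end of every cluster has exactly one limit point on the ideal boundary.
\end{cor}

Immediately above the threshold, uniqueness holds in a local form.

\begin{cor}[\textsc{Geometry above the threshold}]\label{cor:above}
Let $p>p_u(0)$. Almost surely, the following holds for every connected open set $S\subset\partial\Hd$ and every neighbourhood $O$ of $S$ in $\Hd\cup\partial\Hd$. Any two black cells with ideal points in $S$ are joined by a black path in $O$.
\end{cor}

\section{Notation and preliminaries}\label{sec:prelim}

Put $n=d-1\ge2$. We use the upper half-space model, with points $y=(Y,t)$ of height $t>0$, and identify $X\in\R^n$ with $(X,0)$. The Euclidean norm is $|\cdot|$, and $U(X,r)=\{y\in\Hd:|y-X|\le r\}$. Convexity is meant in the hyperbolic sense, so that $U(X,r)$, its complement and $\{t\ge\eps\}$ are convex. The \emph{shell} of radius $R$ around $X$ is $\{R\le|y-X|\le2R\}$. A \emph{crossing} is a path in a shell joining its two boundary hemispheres. Constants $c,C$ may change from line to line.

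A \emph{nucleus} $z=(X_z,h_z)\in\R^n\times(0,\infty)$ has \emph{base} $X_z$ and \emph{size} $h_z$. For $m\ge0$ put
\[
\psi^m_z(y)=\frac{|y-X_z|^2}{h_z}+m^2h_z,\qquad \psi_z=\psi_z^0,\qquad \mu(\dd z)=h^{-n-1}\,\dd X\,\dd h .
\]
Let $B$ and $W$ be independent Poisson processes of black and white nuclei, with intensities $p\mu$ and $(1-p)\mu$, and let $\omega=B\cup W$. For a set $\Pi$ of nuclei let $\psi^m_\Pi=\min_{z\in\Pi}\psi^m_z$. The cell of a nucleus is the set where it attains the minimum $\psi^m_\omega$. The black set is $\{\psi^m_B\le\psi^m_W\}$, and a path is \emph{strictly black} if the inequality is strict along it.

For $m>0$ we have $\psi_z^m(y)=2mt\cosh\operatorname{dist}(y,(X_z,mh_z))$, so this is Poisson--Voronoi percolation with $\lambda=m^n$. For $m=0$ the functions $\psi_z/t$ are exponentials of Busemann functions, and we obtain percolation on the IPVT \cite{IPVT}. Isometries act on these functions and preserve $\mu$. A nucleus based at $\infty$ corresponds to a constant function $\psi$. For every $m$ the law is invariant under dilations, and dilation by $2$ is ergodic. Unless stated otherwise, $m=0$.

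The \emph{grain} of a nucleus $z$, which need not belong to $\omega$, is $V_z=\{\psi_z\le\psi_W\}$. Cells and grains are intersections of half-spaces, hence convex. The grain $V_z$ increases with $h_z$, and the black set is $\bigcup_{z\in B}V_z$. A computation gives
\begin{equation}\label{eq:level}
\mu\{z:\psi_z(y)\le\sigma t\}=c_n\sigma^n .
\end{equation}
It follows that grains are locally finite, and that $V_z$ almost surely contains a vertical segment ending at $X_z$. If a white nucleus of size at least $2h_z$ is based within distance $r$ of $X_z$, then $V_z\subset U(X_z,3r)$. Using only white nuclei of size at most $4h_z$, we get
\begin{equation}\label{eq:radius}
\PP\big(V_z\not\subset U(X_z,Rh_z)\big)\le e^{-cR^n}.
\end{equation}
By the Borel--Cantelli lemma there is an almost surely finite $C$ such that, for all $X$ and $h\le1$, a white nucleus of size in $[h/2,h]$ is based within $Ch^{2/3}(1+|X|)^{1/2}$ of $X$. Using only white nuclei of size at most $1$, we get
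\begin{equation}\label{eq:as}
V_z\subset U\big(X_z,Ch_z^{2/3}(1+|X_z|)^{1/2}\big)\ \text{ if }h_z\le\tfrac14,\qquad \psi_W(y)\le C(1+|Y|)(t^{1/2}+t^2).
\end{equation}
Hence a grain accumulates on $\R^n$ only at its base. Also, a half-ball meets the grains of only finitely many nuclei of $\omega$ whose size exceeds a given positive number.

Multiplying all sizes of one colour by $\beta$ multiplies its intensity by $\beta^n$. So for $m=0$ only the ratio of the two intensities matters, and black paths become strictly black after an arbitrarily small increase of $p$.

An event is \emph{increasing} if it is preserved by adding black nuclei and removing white ones. We use the Mecke formula, the Harris inequality and the Margulis--Russo formula \cite{LP}. A random set $\cZ$ of nuclei is a \emph{stopping set} if it does not change when $\omega$ is modified outside $\cZ$. If $\cZ$ has finite measure, then given the nuclei in $\cZ$ the remaining ones form a Poisson process on the complement \cite[Appendix]{LPY}.

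We say that \emph{long-range order} holds if $\inf_{y,y'}\PP(y\leftrightarrow y')>0$, where $\leftrightarrow$ denotes connection by a black path. For $\lambda>0$, the threshold $p_u(\lambda)$ is the infimum of all $p$ with long-range order \cite[Theorem 1.9]{GR}.

Finally, let $q_p(\delta)$ be the probability, for $m=0$, that the shell of radius $1$ has a black crossing in $\{t\le\delta\}$. Put
\[
p_*=\inf\{p:\textstyle\lim_{\delta\downarrow0}q_p(\delta)>0\}.
\]
Consider the square $[\frac12,2]\times[-\frac34,\frac34]$ in a horizontal coordinate plane at height $\delta$. It has a black crossing in one direction or a white crossing in the other. By symmetry $q_{1/2}(\delta)\ge1/2$ for small $\delta$, so $p_*\le1/2$.

\section{A BK-type inequality for Voronoi percolation}\label{sec:BK}

A finite set $S\subset B$ is a \emph{witness} for an event if the event holds when $S$ is coloured black and $\omega\setminus S$ is coloured white. We write $\mathcal E\circ\mathcal E'$ if $\mathcal E$ and $\mathcal E'$ have disjoint witnesses. For $p=1/2$ the following is the annealed BK inequality of van den Berg, see \cite[Lemma 3.4]{AGMT}.

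\begin{prop}[\textsc{Annealed BK inequality with an exponent}]\label{prop:BK}
Let $0<p\le1/2$ and let $\mathcal E,\mathcal E'$ be increasing. Then
\[
\PP(\mathcal E\circ\mathcal E')\le\big(\PP(\mathcal E)\PP(\mathcal E')\big)^\kappa,\qquad \kappa=\Big(1+\sqrt{\tfrac{1-2p}{1-p}}\Big)^{-1}>\frac12 .
\]
\end{prop}

\begin{proof}
Split $\omega$ into independent Poisson processes $\Pi_0,\Pi_1,\Pi_2$ with intensities $(1-2p)\mu,p\mu,p\mu$. Let $\mathcal E_1$ be the event that $\mathcal E$ holds with black process $\Pi_1$, and $\mathcal E_2$ the event that $\mathcal E'$ holds with black process $\Pi_2$. In each case all other nuclei are white.

We have $\PP(\mathcal E\circ\mathcal E')\le\PP(\mathcal E_1\cap\mathcal E_2)$. Indeed, fix the positions, restrict witnesses to the first $N$ nuclei, and change the rule for these nuclei one at a time. Under the old rule a nucleus is available with probability $p$, to at most one witness. Under the new rule it is available to the $i$th witness if it lies in $\Pi_i$. Given all other nuclei, the conditional probability of success under the old rule is $0$, $p$ or $1$. In each case it does not decrease. Now let $N\to\infty$.

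Given $\Pi_0$, the events $\mathcal E_1$ and $\mathcal E_2$ are monotone in opposite directions, both in $\Pi_1$ and in $\Pi_2$. By the Harris and Cauchy--Schwarz inequalities, $\PP(\mathcal E_1\cap\mathcal E_2)\le\|G_1\|_2\|G_2\|_2$, where $G_i=\PP(\mathcal E_i\mid\Pi_0)$. This settles the case $p=1/2$.

For $p<1/2$ let $F(W)=\PP(\mathcal E\mid W)$, and let $(P_\tau)$ be the Ornstein--Uhlenbeck semigroup of $W$. With $e^{-\tau}=(1-2p)/(1-p)$ we have $\|G_1\|_2^2=\EE[FP_\tau F]=\|P_{\tau/2}F\|_2^2$. By \cite[Theorem 1.4]{NPY}, every non-negative decreasing functional satisfies $\|P_sF\|_{1+(q-1)e^s}\le\|F\|_q$ for $q>1$. Hence $\|G_1\|_2\le\|F\|_{1/\kappa}\le\PP(\mathcal E)^\kappa$, and likewise for $G_2$.
\end{proof}

\section{Crossings near the boundary produce large clusters}\label{sec:sharp}

\begin{prop}\label{prop:large}
Let $p_*<p<1$.
\begin{itemize}
\item[(a)] With positive probability there are a cluster $K$ and $c>0$ such that $K\cap\{t\ge c\}$ is horizontally unbounded.
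\item[(b)] Almost surely, for all $r,\eps>0$, a black path in $\{t\le\eps\}$ joins $U(0,\eps)$ to $\{|y|\ge r\}$.
\end{itemize}
\end{prop}

The proof uses a truncated model. Fix $H\ge8$. In Lemmas~\ref{lem:osss}--\ref{lem:jump}, grains and $\psi_W$ are formed with the white nuclei of size at most $H$ only. A black nucleus is \emph{small} if its size is at most $1$, and $\mathcal B$ is the union of the grains of the small black nuclei. For a nucleus $z$ let $K(z)$ be the union of the components of $\mathcal B$ that meet $V_z$, and put
\[
S(z)=\operatorname{Leb}\{X\in\R^n:V_{(X,2)}\cap K(z)\ne\emptyset\},\qquad S=S((0,H)).
\]
If $h_z\le H$, then $S(z)$ is stochastically dominated by $S$.

\begin{lemma}\label{lem:osss}
For $0<p_0<p<1$ there is $\eta>0$, independent of $H$, such that $\PP_p(S=\infty)<\eta$ implies
\begin{equation}\label{eq:tail}
\PP_{p_0}(S>k)\le Ce^{-c\sqrt k},\qquad k>0 .
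\end{equation}
\end{lemma}

\begin{proof}
Write $\Theta_k=\PP(S>k)$ and $M_k=\EE[1-e^{-S/k}]$. We first show that, for $p'\le p$ with $M_k(p')\le1/2$,
\begin{equation}\label{eq:osss}
\Theta_k(p'-\Delta)\le\exp\Big(-\frac{\Delta}{16(M_k(p')+C_H/k)}\Big).
\end{equation}
By monotone convergence we may replace each grain $V_z$ by $V_z\cap Q\cap\{\psi_z\le\Sigma\}$, where $Q$ is compact and convex and $\Sigma$ is large. Then only a set of nuclei of finite measure matters.

Take an independent Poisson process of intensity $1/k$ in $\R^n$, and call the nuclei $(X,2)$ over its points \emph{ghosts}. Let $f$ be the indicator that $K((0,H))$ meets the grain of a ghost, and let $g=\mathbf 1\{S>k\}$. Given the ghosts, we determine $f$ in two stages.

First, for each ghost find the distance to the nearest white nucleus of size in $[4,8]$, stopping the search at $\sqrt{2\Sigma}$. If the result is $r$, reveal all nuclei based within $C\sqrt H(1+r)$ of the ghost. This determines the configuration on the grain of the ghost. A given nucleus is revealed in this stage with probability at most $C_H/k$.

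Second, explore the components of $\mathcal B$ that meet these grains. To do so, cut $Q$ and the space of nuclei into small boxes. Inspect a box of $Q$ once it is known to meet one of these components. An inspection reveals boxes of nuclei, in increasing order of their least value of $\psi$ there, until all grains are known there. In the limit of zero mesh, a nucleus $z$ is revealed in this stage only if $K(z)$ meets the grain of a ghost. This has probability at most $M_k$.

The two-function OSSS inequality \cite{OSSS} bounds the covariance of $f$ and $g$ by $\sum_i\delta_iI_i$. Here $\delta_i$ is the probability that the $i$th box is revealed, and $I_i$ is the probability that resampling it changes $g$. Let the mesh tend to zero, average over the ghosts and apply the Margulis--Russo formula. We obtain
\[
(1-e^{-1}-M_k)\Theta_k\le\operatorname{Cov}(1-e^{-S/k},g)\le2\Big(M_k+\frac{C_H}k\Big)\frac{\dd\Theta_k}{\dd p},
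\]
which integrates to \eqref{eq:osss}.

If $\Theta_k(p')\le\eta\le1/4$ and $k\ge C_H$, then $M_{k/\eta}(p')\le2\eta$. So \eqref{eq:osss} gives $\Theta_{k/\eta}(p'-96\eta\log(1/\eta))\le\eta^2$. Start from $p$ and a large $k$, and iterate. If $\eta$ is small in terms of $p-p_0$, the total decrease of the parameter is at most $(p-p_0)/2$. At the parameter $(p+p_0)/2$ we get $\Theta_{k/\eta_j}\le\eta_j$ for $\eta_j=\eta^{2^j}$. Thus $\Theta_l$, and hence $M_l$, is $O(l^{-1/2})$. One more application of \eqref{eq:osss} gives \eqref{eq:tail}.
\end{proof}

In the next three lemmas the parameter is $p_0\le1/2$, and we assume \eqref{eq:tail} for some $H$. Put $s=1/(2H)$. Let $N(z)$ be the number of black nuclei of size greater than $s$ whose grains meet $K(z)$. For $z\in B$, quantities attached to $z$ are evaluated in $\omega\setminus\{z\}$.

\begin{lemma}\label{lem:count}
Uniformly in $h_z\le2$, we have $\PP(N(z)\ge k)\le Ce^{-c\sqrt k}$.
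\end{lemma}

\begin{proof}
The grain of $(X,h)$ meets $K(z)$ exactly when $|X-Y|^2\le h\psi_W(y)-t^2$ for some $y\in K(z)$. On $K(z)$ we have $\psi_W\ge t^2$. So for $h\ge2$ these balls have at most $\sqrt h$ times the radius they have for $h=2$. By the Vitali covering lemma, their union has measure at most $Ch^{n/2}S(z)$.

Let $\cZ$ consist of the nuclei of size greater than $s$ whose grains meet $K(z)$, and those of size in $(s,1]$ whose grains meet $V_z$. Then $\mu(\cZ)\le C(S(z)+1+r^n)$, where $r$ is the distance from $X_z$ to the nearest base of a white nucleus of size in $[4,8]$. Given all other nuclei, $\cZ$ is a stopping set for the black nuclei of size greater than $s$. Therefore $\EE[2^{\#(B\cap\cZ)}e^{-p_0\mu(\cZ)}]\le1$. Indeed, in a window of finite measure this variable is the likelihood ratio for doubling their intensity, and Fatou's lemma removes the window. The claim follows from Markov's inequality and \eqref{eq:tail}.
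\end{proof}

Next we pass from sizes of clusters to distances. Let $\mathcal F(z,\eps,\ell)$ be the event that a path in $(V_z\cup\mathcal B)\cap\{t\ge\eps\}$ leads from $V_z$ to a point $y$ with $|Y-X_z|\ge\ell$ that lies in the grain of a black nucleus of size greater than $1$. This event is increasing. Let $F(\eps,\ell)$ be its probability for $z=(0,1)$.

\begin{lemma}\label{lem:jump}
With $\gamma=2n+2$, there is $L$ such that $F(\eps,\ell)\le(\ell/L)^{-\gamma}$ for all $\eps\ge0$ and $\ell>0$.
\end{lemma}

\begin{proof}
For $z=(0,1)$, almost surely $V_z$ lies in a half-ball and $N(z)$ is finite. Also $\psi_W$ is bounded on $K(z)$, because $S(z)<\infty$. Hence the possible endpoints form a horizontally bounded set, and $F(0,\ell)\to0$.

Let $R$ be a large constant, and choose $L\ge1$ with $F(0,L)\le R^{-\gamma}$. The constants below do not depend on $L$. The claim holds for $r=\ell/L\le R$. For $r>R$ and $\eps\ge\ell$ it follows from \eqref{eq:radius}. We prove it for $r>R$ and $\eps>0$, assuming it for all pairs whose ratio $\eps/\ell$ is at least twice as large. The case $\eps=0$ then follows by monotone convergence.

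Choose $\alpha>0$ with $2\kappa\gamma(1-\alpha)-\alpha>\gamma$. Put $k=\lceil r^\alpha\rceil$, $D=\ell/(8k)$ and $a=D/30$. Call a small black nucleus $w$, of size $h$, \emph{special} if one of the following holds.
\begin{itemize}
\item[(i)] $V_w\not\subset U(X_w,a\sqrt h)$.
\item[(ii)] $h\le s$, and $\omega\setminus\{w\}$, translated by $-X_w$ and dilated by $1/(2h)$, lies in $\mathcal F'\circ\mathcal F'$, where $\mathcal F'=\mathcal F\big((0,1),\eps/(2h),a/(2\sqrt h)\big)$.
\end{itemize}
Call $z\in B$ a \emph{source} if $h_z\in(1,2]$, the event $\mathcal F(z,\eps,\ell)$ holds, $V_z\subset U(X_z,\ell/4)$ and $N(z)<k$. We claim that for each source $z$, the set $K(z)$ contains the grain of a special nucleus.

Suppose that (i) fails throughout $K(z)$. There is a path in $K(z)\cap\{t\ge\eps\}$ from a point $y_0\in V_z$ to a point $y_1\in V_{z'}$, where $z'\ne z$ is black, $h_{z'}>1$ and $|Y_0-Y_1|\ge3\ell/4$. Let $\Gamma_i$ be the set of small black nuclei whose grains contain $y_i$, and let $G_i$ be the union of these grains. Keep a piece of the path that runs from $G_0$ to $G_1$ and avoids both in between. Join its ends to $y_0$ and $y_1$ by geodesics in $G_0$ and $G_1$.

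Consider the tessellation generated by the small black nuclei and the white nuclei of size at most $H$. Follow the black cells along the path and erase loops. This gives a chain of distinct nuclei whose consecutive cells meet in $\{t\ge\eps\}$. The chain consists of cells meeting $G_0$, then cells of nuclei outside $\Gamma_0\cup\Gamma_1$, then cells meeting $G_1$.

Let $P$ consist of $Y_0$, $Y_1$ and the bases of all chain nuclei of size greater than $s$. It has at most $k+2$ points. So some point of the cells of the chain is at horizontal distance at least $D$ from $P$. We may therefore take the largest chain nucleus $w$ such that
\[
\operatorname{dist}(X_w,P)\ge D\big(\tfrac12-\tfrac14\sqrt{h_w}\big).
\]
Then $h_w\le s$, and $w$ belongs to the middle part of the chain, as $3a<D/4$. A chain nucleus $u$ with $h_u>2h_w$ violates the displayed inequality. So $|X_u-X_w|\ge D(\sqrt{h_u}-\sqrt{h_w})/4\ge D\sqrt{h_u}/14$. Its cell is thus at horizontal distance at least $a\sqrt{h_w}$ from $X_w$, and so are $y_0$ and $y_1$.

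Follow the chain from $w$ in both directions, up to and including the first nucleus of size greater than $2h_w$. If the chain ends before that, add $\Gamma_0\cup\{z\}$ or $\Gamma_1\cup\{z'\}$, respectively. With $w$ omitted, we obtain two disjoint sets of black nuclei. Each is a witness for the event in (ii). Indeed, after recolouring, only nuclei of size at most $2h_wH\le1$ act as white nuclei in that event, and all of these were already competitors in our tessellation. This proves the claim.

A special nucleus arises from at most $k$ sources, since any one of these sources counts the others in $N(z)$. We now compare the numbers of sources and of special nuclei per unit volume of $\R^n$. We use the Mecke formula, monotonicity in $h_z$, \eqref{eq:radius}, Lemma~\ref{lem:count} and Proposition~\ref{prop:BK}. This gives
\[
F(\eps,\ell)\le Cr^{-\gamma-1}+Ck\int_0^sF\Big(\frac\eps{2h},\frac a{2\sqrt h}\Big)^{2\kappa}\frac{\dd h}{h^{n+1}}\le Cr^{-\gamma-1}+Ck\Big(\frac rk\Big)^{-2\kappa\gamma}.
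\]
The second step uses the induction hypothesis and $\kappa\gamma>n+1$. The right-hand side is at most $r^{-\gamma}$ if $R$ is large.
\end{proof}

We return to the untruncated model.

\begin{lemma}\label{lem:chains}
Almost surely, as $\delta\downarrow0$, the supremum of the Euclidean diameters of paths in $U(0,2)$ that are covered by grains of black nuclei of size at most $\delta$ tends to zero.
\end{lemma}

\begin{proof}
Let $w\in B$ have size $h$. Truncation only enlarges grains. By rescaling, \eqref{eq:radius} and Lemmas~\ref{lem:count} and~\ref{lem:jump}, the following hold except with probability $O(h^{n+1})$.
\begin{itemize}
\item $V_w\subset U(X_w,\sqrt h)$.
\item A chain of grains of black nuclei smaller than $w$, starting at $V_w$, can meet the grain of a larger black nucleus only within horizontal distance $\sqrt h$ of $X_w$.
\item At most $h^{-1/4}$ black nuclei of size in $(h,2h]$ can be reached from $V_w$ through grains of black nuclei of size at most $2h$.
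\end{itemize}
So they hold for all but finitely many black nuclei with $|X_w|\le3$ and $h\le1$.

Take a finite chain of such grains, with sizes at most a small $\delta$. Follow the successive records of size from one end up to the largest nucleus. A record of size $h$ is based within $2\sqrt h$ of the previous record. There are at most $Ch^{-1/4}$ records of size in $[h,2h]$. Hence both ends are within $C\delta^{1/4}$ of the base of the largest nucleus.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Choose $p_0<p$ with $p_0\le1/2$ and $\lim q_{p_0}>0$. Let $z=(0,1)$. We first show that at parameter $p$ the following event has positive probability.
\begin{itemize}
\item[$(*)$] There are black paths $\gamma_j$ from $V_z$ to the grains of black nuclei $z_j$ with $\inf_jh_{z_j}>0$. Their starting points tend to $0$, and their heights within $U(0,1)$ tend to $0$ uniformly.
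\end{itemize}
Let $\eta$ be as in Lemma~\ref{lem:osss}.

\emph{Case 1: $\PP_p(S=\infty)<\eta$ for some $H$.} Then Lemma~\ref{lem:chains} applies at $p_0$. Choose a random $\delta$ for which the supremum there is below $1/10$. Finitely many black nuclei of size greater than $\delta$ have grains meeting $U(0,2)$. At small heights these grains lie in tiny disjoint neighbourhoods of their bases. So a sufficiently low crossing of the unit shell visits two of them. Since $\lim q_{p_0}>0$, with positive probability two fixed black grains are joined at arbitrarily small heights. Start these paths at their last visit to the first grain. The Mecke formula and invariance give $(*)$ at $p_0$, and hence at $p$.

\emph{Case 2: $\PP_p(S=\infty)\ge\eta$ for all $H$.} Dilate the truncated model by $\delta=1/H$. It then uses the black nuclei of size at most $\delta$ and the set $W_1$ of white nuclei of size at most $1$. Let $K_\delta$ be its set $K(z)$, and let $E_\delta=K_\delta\cap\{\psi_z\le\psi_{W_1}\}$. For $E\subset\Hd$ define
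\[
\hit(E)=\mu\{x:h_x>1,\ \psi_x\le\psi_{W_1}\text{ somewhere on }E\}.
\]
With probability at least $\eta$ we have $\hit(K_\delta)=\infty$. By \eqref{eq:as}, almost surely $E_\delta$ shrinks to $0$ and $\hit(E_\delta)\to0$.

Suppose that $\hit(K_\delta)=\infty$ and $\hit(E_\delta)\le1$. Starting from $E_\delta$, grow paths in $K_\delta$ one after another. Then $\hit$ grows continuously, since for each base at most one size gives tangency. So we can stop at a set $E$ with $\hit(E)=2$. With conditional probability at least $e^{-2}(1-e^{-2p})$, the corresponding set of nuclei contains a black nucleus and no white one. In that case $\psi_W=\psi_{W_1}$ on $E$. So, in the untruncated model, $V_z$ is joined through black nuclei of size at most $\delta$ to the grain of a black nucleus of size greater than $1$. These events decrease as $\delta\downarrow0$, and their probabilities are bounded below. By \eqref{eq:as} their intersection implies $(*)$.

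\emph{Proof of (b).} Let $r^*$ be the supremum of all $r$ for which the paths in (b) exist for every $\eps$. On $(*)$ the grains $V_{z_j}$ stay away from $0$, so $r^*>0$. By ergodicity $r^*>0$ almost surely. Its law is invariant under dilations, so $r^*=\infty$.

\emph{Proof of (a).} We claim that with positive probability some cluster contains infinitely many nuclei of a set that is stationary, and of finite intensity, under horizontal translations. If infinitely many of the $z_j$ are distinct with positive probability, add $z$ as a black nucleus and apply the Mecke formula. The required set consists of the black nuclei whose size exceeds a constant.

Otherwise some $z_j$ is repeated infinitely often. Its cluster then contains infinitely many nuclei whose grains meet $V_z$, since no single grain accumulates at $0$. Apply an isometry that turns $\psi_z$ into the constant $1$. The nuclei whose grains meet $V_z=\{\psi_W\ge1\}$ now form a stationary set. A nucleus of size $h\le1$ is not in this set if a white nucleus of size in $[2h,4h]$ is based within $\sqrt h/3$ of it. So the set has finite intensity, and the claim holds.

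Suppose that such a cluster $K$ met every set $\{t\ge c\}$ in a horizontally bounded set. Take $c=\frac12\min(1,\sup_Kt)$, and let each of the infinitely many nuclei send unit mass to the circumcentre of the projection of $K\cap\{t\ge c\}$. A unit cube of $\R^n$ would then send finite expected mass and receive infinite expected mass. This contradicts stationarity.
\end{proof}

\section{Local connectivity above $p_*$}\label{sec:glue}

In the next lemma $U$ is $\Hd$ or the complement of a half-ball, and $A\subset U$ is closed and bounded in the Euclidean sense. The configuration may contain one additional deterministic black nucleus. Let $K$ be the set of points joined to $A$ by black paths in $U$. Call $K$ \emph{large} in either of two cases:
\begin{itemize}
\item $K\cap\{t\ge c\}$ is horizontally unbounded for some $c>0$;
\item $K$ is unbounded in the Euclidean sense, and long-range order holds at some parameter below $p$.
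\end{itemize}

\begin{lemma}\label{lem:glue}
Let $p<p'$, and let $z_\infty$ be a nucleus based at $\infty$. Then
\[
\PP_{p'}\big(A\leftrightarrow V_{z_\infty}\text{ in }U\text{ when }z_\infty\text{ is added as a black nucleus}\big)\ge\PP_p(K\text{ is large}).
\]
\end{lemma}

\begin{proof}
A horizontally bounded set of unbounded height meets $V_{z_\infty}$. So we may assume that $K$ is horizontally unbounded.

\emph{Step 1: an independent configuration reaches $K$.} Fix $L\ge2$, a compact $Q\subset\Hd$ and a compact set $\Lambda$ of nuclei. Let $\mathcal E$ be the event that $(0,1)$ is joined to $(0,L)$ by a path in $Q$ along which $\psi_{B\cap\Lambda}<\psi_W$. We choose these data so that $\PP(\mathcal E)>0$. Under long-range order we choose them so that $\PP(\mathcal E)\ge L^{-1/2}$.

For $y=(Y,t)$ let $T_y$ be the intersection of $\{\psi_W(Y,1)>\psi_{z_\infty}\}$ with the translated and dilated copies of $\mathcal E$ that start at $(Y,tL^j)$, for all $j\ge0$ with $tL^j<1$. On $T_y$, with $z_\infty$ added, a strictly black path descends from $\infty$ to $y$. It stays within horizontal distance $C$ of $y$, and $\psi_{B\cup\{z_\infty\}}\le C$ along it.

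Let $|Y-Y'|=r$ and $u=\min(1,r/C_1)$, with $C_1$ large. Let $T'$ be the part of $T_{y'}$ formed by the copies that start below height $u$, and let $T'=T_{y'}$ if $u=1$. Then $T_y$ and $T'$ involve disjoint sets of black nuclei. A white nucleus $(X,h)$ involved in both has $h\ge cr$ and $|X-Y'|\le C\sqrt{hu}$. Such nuclei have measure $\nu\le C(u/r)^{n/2}$. Deleting them can only help $T'$, and they are absent with probability at least $e^{-\nu}$. Hence $\PP(T_y\cap T')\le e^\nu\PP(T_y)\PP(T')$. So the ratio
\[
\PP(T_y\cap T_{y'})\big/\big(\PP(T_y)\PP(T_{y'})\big)
\]
is at most $1+o(1)$ as $r\to\infty$. Under long-range order, the Harris inequality gives $\PP(T_{y'})\ge cu^{1/2}\PP(T')$. The ratio is then at most $C(1+r^{-1/2})$ for all $r$.

Fix a deterministic large $K$ and $\rho>0$. In the first case of the definition, take $N$ widely separated points of $K\cap\{t\ge c,|Y|\ge\rho\}$. In the second, take a path in $K\cap\{|Y|\ge\rho\}$ and points $y(v)$ on it, $0\le v\le N$, with $|Y(v)-Y(v')|\ge|v-v'|$. The average of $\mathbf 1_{T_y}/\PP(T_y)$ over these points has mean $1$. Its second moment tends to $1$ as $N$ and, in the first case, the separation grow. So some $T_y$ occurs with probability arbitrarily close to $1$.

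\emph{Step 2: sprinkling.} Exhaust $U$ by compact convex sets $Q_j$. Let $K_j$ consist of $A\cap Q_j$ and the points joined to it by black paths in $Q_j$. The set
\[
\cZ=\{x:\psi_x\le\psi_\omega\text{ somewhere on }K_j\}
\]
is a stopping set, because the nuclei in it determine the configuration on a neighbourhood of $K_j$. Let $\omega''$ be an independent Poisson configuration. Let $\omega'$ consist of the Poisson nuclei of $\omega$ outside $\cZ$ and those of $\omega''$ in $\cZ$. Then $\omega'$ is a Poisson configuration independent of $K_j$.

Fix $M$ and $\eps>0$. By Step 1, we can choose deterministic radii $\rho_1\ll\dots\ll\rho_{M+1}$, and then $j$, with the following property. On the event that $K$ is large, up to probability $\eps$, each zone $\{\rho_i\le|Y|\le\rho_{i+1}/4\}$ contains a point $y_i\in K_j$ for which $T_{y_i}$ holds in $\omega'$. For large $\rho_1$ the corresponding paths lie in $U$.

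Follow the $i$th path from $\infty$. Stop at the first point $y$ where some $x\in(\omega\cup\omega'')\cap\cZ$ ties with the minimum of $\psi$ over $(\omega\setminus\cZ)\cup\{z_\infty\}$. If there is no such point, then $y_i\in V_{z_\infty}$ and we are done. Up to $y$ the path is black in $\omega\cup\{z_\infty\}$. Moreover, $x$ is not a white nucleus of $\omega''$, because the path is strictly black in $\omega'\cup\{z_\infty\}$. So $x$ is a nucleus of $\omega$ or a black nucleus of $\omega''$. If $x$ is made a black nucleus of $\omega$, its convex grain contains $y$ and a point of $K_j$. This creates the required connection in $U$.

The nucleus $x$ is based within $C+C\sqrt{h_x}$ of its zone. Nuclei with this property for two different zones have total measure $O(\rho_1^{-n})$. So, up to probability $\eps$, we have found $M$ distinct nuclei.

Now recolour each white nucleus of $\omega$, and add each black nucleus of $\omega''$, independently with probability $\theta$. For small $\theta=\theta(p,p')$ the result has parameter at most $p'$. The probability that $K$ is large and the connection fails is at most $2\eps+(1-\theta)^M$, which is arbitrarily small.
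\end{proof}

\begin{prop}\label{prop:local}
Let $p_*<p<1$. Almost surely, the grains of any two black nuclei based in $\{|X|\le3\}$ are joined by a strictly black path in $U(0,10)$.
\end{prop}

\begin{proof}
Choose $p_*<p_1<\dots<p_5<p$.

\emph{Long-range order holds at $p_2$.} By Proposition~\ref{prop:large}(a), at $p_1$ the cluster of some fixed point $a$ is large, in the first sense, with probability $c_1>0$. By Lemma~\ref{lem:glue}, at $p_2$ the point $a$ is joined to any added nucleus based at $\infty$ with probability at least $c_1$. A pair $(y,z)$ is determined up to isometry by $\psi_z(y)/t$. So the same bound holds for every point $y$ and every added nucleus $z$.

Given $y'=(Y',t')$, let $\Lambda=\{z:\psi_z(y')\le t'\}$. By the Harris inequality, the Mecke formula and \eqref{eq:level},
\[
\EE\big[\#(B\cap\Lambda)\,\mathbf 1\{y\leftrightarrow y'\}\big]\ge p_2c_nc_1e^{-c_n}.
\]
The Cauchy--Schwarz inequality gives long-range order.

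\emph{Black paths approach any two prescribed points.} Let $z,z'$ be nuclei with distinct bases $X,X'$ in $\{|X|\le3\}$, and let $r=|X-X'|$. By Proposition~\ref{prop:large}(b), at $p_3$ there is almost surely a black path in $U(X,r)$ from $U(X,\eps)$ to a point of the bounding hemisphere of height at most $\eps$. These points are covered by finitely many rotated copies of $U(X',2\eps)$. The corresponding increasing events have equal probabilities, and their union is almost sure. By the Harris inequality each of them is almost sure. So, for every $\eps$, the sets $U(X,\eps)$ and $U(X',2\eps)$ are joined in $U(0,9)$.

\emph{Gluing.} Let $U$ be the interior of $U(0,10)$. Send $X$ to $\infty$ by an isometry, and apply Lemma~\ref{lem:glue} with $A=U(X',\eps)$. At $p_4$, with $z$ added, $V_z$ is then almost surely joined in $U$ to $U(X',\eps)$ for every $\eps$.

Next send $X'$ to $\infty$. Apply the lemma with $z$ as the deterministic nucleus and $A=\{(X,t)\}$. As $t\downarrow0$ this point lies in $V_z$ with probability tending to $1$. So at $p_5$ the grains $V_z$ and $V_{z'}$ are almost surely joined in $U$. The Mecke formula extends this to all pairs of black nuclei. Passing from $p_5$ to $p$ makes the paths strictly black.
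\end{proof}

\section{Stability below $p_*$}\label{sec:stable}

\begin{prop}\label{prop:stable}
Let $0<p<p_*$. There is $\delta>0$ such that, for all sufficiently small $m\ge0$, the shell of radius $1$ has a black crossing in $\{t\le\delta\}$ with probability at most $1/2$.
\end{prop}

\begin{proof}
For $m=0$ this follows from the definition of $p_*$. So let $m>0$.

\emph{Step 1: interpolation.} Choose $p<p_1<p_0<p_*$ and $\beta\in(1,2)$ with $\beta^n(1-p_1)\le1-p$. The \emph{rounded} version of a white nucleus $z=(X,h)$ has size $\beta h$ and function $\psi^m_{(X,\beta h)}$. This function is at most $\psi_z$ outside $U(X,\rho h)$, where $\rho=m\beta/\sqrt{\beta-1}$.

For $u\in[0,1]$ let $\PP_u$ be the ideal model with parameter $p_0-u(p_0-p_1)$, in which each white nucleus is rounded with probability $u$. It is invariant under dilations and horizontal translations. Its black set for $u=1$ dominates that of the model with parameters $(m,p)$. In this proof $\psi_x$ and $h_x$ denote the actual function and size of $x$, rounded or not.

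Call a black path \emph{admissible} if it lies in $\{\eps\le t\le\delta\}$. Let $\mathcal A_\eps$ be the event that an admissible path joins $A_1=U(0,1)$ to $A_2=\{|y|\ge2\}$. We fix small constants in the order $\zeta$, $\eps_0$, $\delta$, with $\eps_0\leq 1/4$ and $q_{p_0}(\delta)\le\eps_0$. Then we fix a large integer $\ell$. We show that for small $m$,
\begin{equation}\label{eq:boot}
\PP_u(\mathcal A_\eps)\le2\eps_0\qquad\text{for all }u\in[0,1],\ \eps>0 .
\end{equation}
This is trivial for $\eps>\delta$. So we may assume it for all values at least $2\eps$.

To differentiate, we also require $\psi_B\le\Sigma$ along admissible paths. Then only a set of nuclei of finite measure matters. No estimate depends on the large constant $\Sigma$, which we send to infinity at the end.

Let $\piv(z)$ be the probability that $\mathcal A_\eps$ holds when $z$ is added as a black nucleus, and fails when it is added as a white one, rounded with probability $u$. Let $\gain(z)$ be the probability that $\mathcal A_\eps$ holds when the rounded white $z$ is added, and fails when the unrounded one is added. The Margulis--Russo formula gives
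\[
\frac{\dd}{\dd u}\PP_u(\mathcal A_\eps)\le\int\gain\,\dd\mu-(p_0-p_1)\int\piv\,\dd\mu .
\]
So \eqref{eq:boot} follows once we show that, uniformly in $u$ and $\eps$,
\begin{equation}\label{eq:goal}
\int\gain\,\dd\mu\le o(1)\Big(1+\int\piv\,\dd\mu\Big),\qquad m\downarrow0 .
\end{equation}

A white nucleus matters only if $\psi_z\le\psi_B$ somewhere in $U(0,2)$. So those with $h>\rho^{-1/2}$ contribute $O(\rho^{n/4})$ to the left-hand side. Fix $z=(X,h)$ with $h\le\rho^{-1/2}$, and let $\mathcal G$ be the event defining $\gain(z)$. On $\mathcal G$, in the configuration with the unrounded $z$, both $A_1$ and $A_2$ are joined to $U(X,\rho h)$ by admissible paths, and they are not joined to each other. In particular $\rho h\ge\eps$, and $X$ is within $\rho h$ of the annulus $\{1\le|Y|\le2\}$. Let $D$ be the distance from $X$ to the boundary of this annulus.

\emph{Step 2: scales.} A \emph{scale} is a number $R=2^jh\le\delta/4$ with $j\in\mathbb Z$. Its shell is the shell of radius $R$ around $X$. A nucleus $x$ is \emph{local} for $R$ if $R/2\le|X_x-X|\le4R$. Put
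\[
\sigma_x(R)=\frac{\psi_x(X,R)}R=\frac{D_x^2+R^2}{h_xR},
\]
where $D_x\ge|X_x-X|$ does not depend on $R$. With absolute constants,
\begin{equation}\label{eq:compare}
c(t/R)^2\sigma_x(R)\le\psi_x(y)/R\le C\sigma_x(R),\qquad y\in U(X,4R).
\end{equation}
The factor $(t/R)^2$ can be omitted if $y$ is in the shell and $x$ is not local.

We say that $x$ \emph{covers} $R$ if $\sigma_x(R)\le\delta$. A scale is \emph{exceptional} if the local nuclei alone produce a black crossing of its shell in $\{\eps\le t\le\delta R\}$, or if no local black nucleus has size at least $\delta R$.

A scale is exceptional with probability at most $2\eps_0+o(1)$ as $\delta\downarrow0$. Indeed, the proof of \eqref{eq:as} shows that, with high probability, the local black nuclei give $\psi\le\delta^{1/4}R$ on the low part of the shell. By \eqref{eq:level} and \eqref{eq:compare}, with high probability no non-local nucleus takes such a value there. A local crossing is then a true crossing, and the induction hypothesis applies because $\eps/R\ge2\eps$.

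For a set $J$ of consecutive scales, let $N(J)$ be the number of pairs $(x,R)\in\omega\times J$ with $x$ covering $R$, plus three times the number of exceptional scales in $J$. The added nucleus $z$ is not counted. A nucleus that covers $R$ and $2^{k-1}R$ has $h_x\ge2^{k-1}R/\delta$ and $D_x^2\le\delta h_xR$. So the nuclei covering at least $k$ scales of $J$ have measure at most $C|J|\delta^n2^{-nk/2}$. Scales whose indices differ by at least $3$ are exceptional independently. Exponential moments and H\"older's inequality now give, for $\eps_0$ and $\delta$ small in terms of $\zeta$,
\begin{equation}\label{eq:N}
\PP_u(N(J)\ge a)\le2^{\zeta|J|-(n/2-\zeta)a}.
\end{equation}

Put $\eta=\delta^4$. Call $R$ \emph{calm} if $\sigma_x(R)\ge\eta$ for all $x\in\omega\cup\{z\}$. At a non-exceptional scale, every admissible crossing of the shell has a point $y$ such that $t\ge\delta R$ or a non-local black nucleus attains the minimum at $y$. By \eqref{eq:compare} there are two cases.
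\begin{itemize}
\item If $R$ is calm, the minimum of all the functions $\psi_x$ at $y$ is at least $\delta^7R$.
\item If $R$ is not calm, $y$ lies in the grain of a black nucleus $x$ with $\sigma_x(R)\le C\delta^2$. Unless a white nucleus covers $R$, this grain contains every point of $U(X,4R)$ of height $R$.
\end{itemize}

Assume $\mathcal G$, and let $R\ge\rho h$ be neither exceptional nor calm. The path from the farther of $A_1,A_2$ crosses the shell. So a black nucleus covers $R$. If $R\ge h$, then $z$ does not cover $R$, and we can say more.
\begin{itemize}
\item If $2R<D$, both paths cross the shell. They are not joined, so by convexity two distinct black nuclei and a white nucleus cover $R$.
\item If $2R\ge D$, the nearer of $A_1,A_2$ contains a point of $U(X,4R)$ of height $R$. So a black nucleus and a white nucleus cover $R$.
\end{itemize}
The geodesics used here stay in $U(X,4R)\cap\{t\ge\eps\}$, so they are admissible.

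\emph{Step 3: the first regular scale.} Put $\delta'=\delta/200$ and $I_R=\{x:|X_x-X|\le\delta'R,\ h_x\le\delta'R\}$. A scale $R\ge2^\ell h$ is \emph{regular} if it is calm and not exceptional, and every nucleus that covers a scale at most $2^{-\ell}R$ lies in $I_R$.

Suppose that a nucleus $x$ violates the last condition at a calm scale $R$. Then $D_x^2\le\delta h_x2^{-\ell}R$. For large $\ell$ this forces $\delta'R<h_x\le2R/\eta$. Moreover, $x$ covers all scales in $[2^{1-\ell}R,\delta\delta'R/2]$. So $x$ is responsible for at most $C_\delta$ scales, and it covers at least $\ell-C_\delta$ scales just below them.

Let $J_i=\{2^jh:0\le j\le i-\ell\}$ and $i_1=\min(i,\log_2^+(D/h))$. Suppose that $\mathcal G$ holds and no scale below $2^ih$ is regular. If $\ell$ is large, the counts of Step 2 give
\begin{equation}\label{eq:outer}
(1+\zeta)N(J_i)\ge2i+i_1-C .
\end{equation}
Let $J'$ be the set of scales in $[\rho h,\eta h/2]$. None of them is calm, because of $z$. So $\mathcal G$ also implies
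\begin{equation}\label{eq:inner}
N(J')\ge|J'|\ge\tfrac12\log_2(1/\rho)-C .
\end{equation}
For small $\zeta$, by \eqref{eq:N}, the probability that both \eqref{eq:outer} and \eqref{eq:inner} hold is at most
\[
\pi_i(z)=C\min\big(2^{-(n-1/4)i-i_1/2},\rho^c\big).
\]
With $R=2^ih$ we have $2^{-i_1/2}\le2^{-i/2}(1+\sqrt{R/D})$. Hence, for $R\le\delta/4$, the average of $\pi_i(z)$ over $X$ in any ball of radius $R$ is at most $2^{-ni}\kappa_i$, where
\begin{equation}\label{eq:kappa}
\kappa_i=C\min(2^{-i/4},2^{ni}\rho^c),\qquad\sum_{i\geq0}\kappa_i\to0\quad\text{as }m\downarrow0 .
\end{equation}

\emph{Step 4: a regular scale produces pivotal nuclei.} If some local black nucleus has size at least $\delta R$, it beats every nucleus of $I_R$ on $\{|y-X|\ge R\}$. The configuration there then does not depend on $I_R$. Call a point of $\{R\le|y-X|\le4R,\ t\ge\eps\}$ \emph{exposed} if $\psi_\omega(y)\ge\delta^7R$. Let $\mathcal O(X,R)$ be the event that such a local black nucleus exists and that the following hold.
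\begin{itemize}
\item Every admissible crossing of the shell contains an exposed point.
\item No admissible path in $\{|y-X|\ge R\}$ joins $A_1$ to $A_2$.
\item Each of $A_1,A_2$ contains an exposed point, or is joined to one by an admissible path in $\{|y-X|\ge R\}$.
\end{itemize}
This event depends only on $\omega\setminus I_R$. By Step 2 it holds if $\mathcal G$ holds and $R$ is regular, since then $z\in I_R$.

Put $\Lambda=100\delta^{-7}$. Let $x$ be any nucleus with $|X_x-X|\le R$ and size in $[\Lambda R,2\Lambda R]$. For small $m$, its function is below $\delta^7R$ on $U(X,4R)$, whether it is rounded or not. On $\mathcal O(X,R)$, adding $x$ as a black nucleus joins all exposed points, and so creates $\mathcal A_\eps$. Adding it as a white nucleus blocks all crossings of the shell, and so prevents $\mathcal A_\eps$. Thus
\begin{equation}\label{eq:O}
\PP_u(\mathcal O(X,R))\le\piv(x).
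\end{equation}

Suppose that $\mathcal G$ holds and $R=2^ih$ is the first regular scale. Then \eqref{eq:outer} and \eqref{eq:inner} hold for $\omega\cap I_R$. Indeed, all the covering nuclei lie in $I_R$. A black nucleus outside $I_R$ that is local for one of these scales would cover it. And deleting white nuclei preserves exceptionality.

This event for $\omega\cap I_R$ is independent of $\mathcal O(X,R)$, and its probability is at most $2\pi_i(z)$. To see the bound, note that for large $\ell$, independently and with probability at least $1/2$, no nucleus outside $I_R$ covers or is local for a scale at most $2^{-\ell}R$.

Let $i^*$ be the largest $i\ge0$ with $2^ih\le\delta/4$, and let $i^*=0$ if there is none. We have shown that
\[
\gain(z)\le\pi_{i^*}(z)+2\sum_{i=\ell}^{i^*}\pi_i(z)\,\PP_u(\mathcal O(X,2^ih)).
\]
The first term accounts for the absence of a regular scale. Its integral over $|X|\le3$ is at most $C\sum_i\kappa_i$. In the $i$th term of the sum, substitute $R=2^ih$, so that $\mu(\dd z)=2^{ni}R^{-n-1}\dd X\,\dd R$. Average \eqref{eq:O} over the permitted $x$ and apply Fubini's theorem. The integral of this term is then at most $C\kappa_i\int\piv\,\dd\mu$. Now \eqref{eq:kappa} gives \eqref{eq:goal}.
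\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\emph{Lower bound.} Let $0<p<p_*$, and let $m\ge0$ be small. The compact part $\{t\ge\delta\}$ of the unit shell contains no black point with positive probability. By Proposition~\ref{prop:stable} and the Harris inequality, with positive probability the shell has no black crossing at all. By ergodicity, almost surely infinitely many shells of radius $2^j$, $j\geq0$, have none.

For $m>0$ this excludes long-range order, so $p_u(m^n)\ge p$. For $m=0$ it excludes uniqueness, since there are unbounded black clusters on both sides of such a shell. Hence
\[
p_u(0)\ge p_*,\qquad\liminf_{\lambda\downarrow0}p_u(\lambda)\ge p_* .
\]

\emph{Upper bound.} Let $p_*<p<1$. By Proposition~\ref{prop:local} and dilation invariance, the black set of the IPVT is connected. So $p_u(0)=p_*$. It remains to prove long-range order for small $m>0$.

For $v\in\mathbb Z^2\subset\R^n$, let $a_v$ be the highest of the points $(v,2^{-j})$, $j\ge0$, that lies in the cell of a black nucleus based within distance $1$ of $v$. It exists almost surely by ergodicity. Fix a large $s$ and let $m\le1$. Call an edge from $v$ to $v'=v+e_i$ \emph{open} if
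\begin{itemize}
\item a black nucleus of size in $[1,2]$ is based within $\sqrt s$ of $v$, and
\item $a_v\leftrightarrow a_{v'}$ in $U(v,10)$.
\end{itemize}
For $m=0$ the second condition holds almost surely with a strictly black path, by Proposition~\ref{prop:local} and convexity. For a fixed realization, the points $a_v,a_{v'}$ and this path persist for all small $m$. So, for small $m$, an edge is closed with probability at most $2e^{-cs}$.

Under the first condition, $\psi_B^m\le2s$ on $U(v,10)$. The state of the edge therefore depends only on nuclei with $|X-v|\le10+\sqrt{2sh}$. For $L\ge s^2$, consider two squares of side $O(L)$ at distance at least $L$. The nuclei relevant to both have measure at most $C(s/L)^n$.

Let $b(L)$ be the probability that a closed dual path joins $[-L,L]^2$ to the complement of $[-2L,2L]^2$. A crossing at scale $10L$ contains two crossings at scale $L$, in well separated squares chosen from a bounded list. Hence
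\[
b(10L)\le Cb(L)^2+C(s/L)^n,\qquad b(s^2)\le Cs^4e^{-cs}.
\]
For large $s$, induction gives $b(L)\le C(s/L)^n$ for all $L=10^ks^2$. So there is no infinite closed dual path, and a given vertex is surrounded by a closed dual circuit with probability at most $1/4$. It follows that $\PP(a_v\leftrightarrow a_{v'})\ge1/2$ for all $v,v'\in\mathbb Z^2$.

Fix $m$, and choose $J$ such that $a_v$ has height below $2^{-J}$ with probability at most $1/8$. For all $v\neq v'$, some two points $(v,2^{-j})$ and $(v',2^{-j'})$ with $j,j'\le J$ are joined with probability at least $1/(4(J+1)^2)$. Their hyperbolic distance is $2\log|v-v'|+O(1)$. The connection probability depends only on the distance. By the Harris inequality it changes by at most a bounded factor when the distance changes by a bounded amount. So long-range order holds, and $p_u(m^n)\le p$. Hence $\limsup_{\lambda\downarrow0}p_u(\lambda)\le p_*$.\qed

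\section{Proofs of the Corollaries for the IPVT}

\begin{proof}[Proof of Corollary~\ref{cor:below}]
Since $p<p_u(0)=p_*$, almost surely every shell with rational centre and radius has a height below which it has no black crossing. By compactness, over any bounded subset of $\R^n$ the Euclidean diameters of black paths in $\{t\le\delta\}$ tend to zero uniformly as $\delta\downarrow0$. The ideal sphere is covered by two such bounded open charts, and the law is invariant under isometries. This proves the first claim. The limit set of an end is a decreasing intersection of closures of black components outside compact sets. It is therefore a single point.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:above}]
Use the half-space model. We may assume that $p<1$, and that $S\subset\R^n$, because removing a point does not disconnect $S$. Almost surely, Proposition~\ref{prop:local} holds for all half-balls $U(X,10r)$ with $X$ and $r$ rational. Join the two ideal points by a chain of overlapping open balls $\{|Y-X|<3r\}$ with $U(X,10r)\subset O$. Each overlap contains the base of a black nucleus. Concatenating the resulting paths, and using the convexity of grains, gives a black path in $O$ between the two cells.
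\end{proof}

\end{document}
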